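\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Diff{\mathrm{Diff}}
\def\Fr{\mathrm{Fr}}
\def\red{\mathrm{red}}
\def\cs{\mathbin{\#}}

\begin{document}

\title[Finite Generation of Tautological Rings]
{Finite Generation of the Tautological Ring of a Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a closed, connected, oriented smooth manifold, and let
$R^*(M)$ be the ring generated by the generalized
Miller--Morita--Mumford classes of bundles with fibre $M$. We
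determine the dimensions in which this ring must be finitely
generated. It is so for every $M$ of dimension $d$ if and only if
$d \leq 3$, and for every simply connected $M$ of dimension $d$ if and
only if $d \leq 4$. In particular, the tautological ring of the
$4$-manifold $(S^2 \times S^2) \cs 2(S^1 \times S^3)$ is not finitely
generated, even modulo nilpotents. We also give examples of
arbitrarily high connectivity.
\end{abstract}
\maketitle

\section{Introduction.}
The \emph{tautological ring} $R^*(M)$ of a closed, connected, oriented
smooth manifold $M$ of dimension $d$ is the subalgebra of
$H^*(B\Diff^+(M);\Q)$ generated by the generalized
Miller--Morita--Mumford classes. There is one such class $\kappa_c$
for each homogeneous $c \in H^*(BSO(d);\Q)$. On a smooth oriented
bundle $M \to E \stackrel{\pi}{\to} B$ with vertical tangent bundle
$T_\pi$, it is given by integration along the fibre:
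$$\kappa_c = \pi_!\big(c(T_\pi)\big) \in H^{|c|-d}(B;\Q).$$
We write $R^*(M)_\red$ for the quotient of $R^*(M)$ by its ideal of
nilpotent elements.

The definition supplies infinitely many generators, and a basic
problem is to decide when finitely many suffice. They do for surfaces,
and for $3$-manifolds by a vanishing theorem of Ebert \cite{Eb2}.
Grigoriev \cite{Gr} proved finite generation for the connected sum of
$g \geq 2$ copies of $S^n \times S^n$ with $n$ odd (see also
\cite{GGR}). Randal-Williams \cite{RW} proved it for every
even-dimensional $M$ satisfying one of the following conditions:
\begin{itemize}
\item[(H1)] $H^*(M;\Q)$ is concentrated in even degrees;
\item[(H2)] $H^*(M;\Q)$ is concentrated in odd degrees and degrees $0$
and $d$, and $\chi(M) \neq 0$.
\end{itemize}
He also showed that some hypothesis is needed. There are manifolds for
which $R^*(M)_\red$ is not finitely generated in each dimension
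$4k+2 \geq 6$, and simply connected ones in each dimension
$4k + 2 \geq 14$ \cite{RW}. These results leave the problem open for
$4$-manifolds, and for simply connected manifolds of dimensions $5$
through $13$, among other cases.

In this paper, we settle the problem in every dimension. We prove that
finite generation holds for all $d$-manifolds exactly when $d \leq 3$,
and for all simply connected $d$-manifolds exactly when $d \leq 4$. We
also obtain the corresponding statements for $R^*(M)_\red$
(\thmref{thm:main}). The first even-dimensional examples are
\begin{equation}\label{eq:examples}
(S^2 \times S^2) \cs 2(S^1 \times S^3) \qquad \text{and} \qquad
(S^2 \times S^4) \cs 2(S^3 \times S^3),
\end{equation}
where $kX$ denotes the connected sum of $k$ copies of $X$. Each is the
connected sum of a manifold satisfying (H1) with one satisfying (H2).

In \secref{sec:torus}, we give a criterion for the failure of finite
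generation and compute the classes $\kappa_c$ for torus actions on
certain hypersurfaces. An action of a $2$-torus then yields examples
of arbitrarily high connectivity (\thmref{thm:connected}). That
construction needs a large dimension. In \secref{sec:even}, we replace
the torus by an infinite family of circle actions on one manifold,
obtained by surgery on free orbits. The weights of these actions form
a Zariski dense set, so they may be treated as independent variables.
This gives examples in all even dimensions $d \geq 4$
(\thmref{thm:even}). In \secref{sec:odd}, we construct simply
connected examples in all odd dimensions $d \geq 5$ and assemble the
classification.

\begin{remark}
Several of our tools come from earlier work. Randal-Williams \cite{RW}
studies $R^*(M)$ through torus actions and the localization formula.
He also uses infinitely many actions on $S^2 \times S^2$ at once, to
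bound a Krull dimension from below. Changing a circle action on a
$4$-manifold by equivariant cutting and pasting goes back to Pao
\cite{Pao} and Fintushel \cite{Fin}. Projective bundles over a product
with a circle were used by Ebert \cite{Eb1} to detect the classes
$\kappa_c$ in odd dimensions. The bundles of \secref{sec:odd} are a
variant of his, followed by a fibrewise surgery that kills the
fundamental group.
\end{remark}

\section{First Results on Torus Actions}
\label{sec:torus}
Cohomology has rational coefficients, and manifolds and actions are
smooth. If $d$ is odd, then $H^*(BSO(d))$ is generated by Pontryagin
classes. If $d = 2n$, then the Euler class satisfies $e^2 = p_n$ and
$$H^*(BSO(2n)) = \Q[p_1, \ldots, p_n] \oplus e \cdot \Q[p_1, \ldots, p_n].$$
In that case $R^*(M)$ is generated by the classes $\kappa_\phi$ and
$\kappa_{e\phi}$, with $\phi$ a homogeneous polynomial in the $p_i$.
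Reversing the orientation of $M$ changes the sign of $\kappa_\phi$ and
fixes $\kappa_{e\phi}$.

All our examples are detected by the following criterion.

\begin{theorem}\label{thm:criterion}
Let $\rho \colon R^*(M) \to S$ be a homomorphism of commutative graded
algebras and $J \subseteq S$ a homogeneous ideal. Suppose that
\begin{itemize}
\item[(1)] $\rho(\kappa_c) \in J$ whenever $\kappa_c$ has positive
degree, and
\item[(2)] $\rho(\kappa_c) \notin J^2$ for classes $\kappa_c$ of
arbitrarily large degree.
\end{itemize}
Then $R^*(M)$ is not finitely generated. If $S$ has no non-zero
nilpotents, then $R^*(M)_\red$ is not finitely generated either.
\end{theorem}

\begin{proof}
If $R^*(M)$ is finitely generated, then every element of sufficiently
large degree is a sum of products of two elements of positive degree.
By (1), its image lies in $J^2$, which contradicts (2). If $S$ has no
non-zero nilpotents, then $\rho$ factors through $R^*(M)_\red$ and the
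same argument applies there.
\end{proof}

An action of a torus $T$ on $M$ gives a bundle $ET \times_T M \to BT$
with fibre $M$, and hence a homomorphism $R^*(M) \to H^*(BT)$. We
write $\kappa^T_c(M)$ for the image of $\kappa_c$. The localization
formula \cite{A-B, B-V} states that
\begin{equation}\label{eq:loc}
\kappa_c^T(M) = \sum_{F} \int_F \frac{c(TM|_F)}{e(\nu_F)}
\end{equation}
in the field of fractions of $H^*(BT)$. Here $F$ runs over the
components of the fixed set, $\nu_F$ is the normal bundle, all
characteristic classes are equivariant, and $F$ and $\nu_F$ are
oriented compatibly with $M$. Thus $\kappa^T_c(M)$ depends only on an
oriented neighbourhood of the fixed set. In particular, suppose that
$M$ is obtained from a disjoint union of closed oriented $T$-manifolds
$M_i$ by equivariant cutting and pasting away from the fixed points,
with no new fixed points introduced. Then
\begin{equation}\label{eq:add}
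\kappa^T_c(M) = \sum_i \kappa^T_c(M_i).
\end{equation}

We next describe the pieces to be pasted. Let $V \neq 0$ be a unitary
representation of $T$ with weights $z_1, \ldots, z_s \in H^2(BT)$. For
a polynomial $\phi$ in the Pontryagin classes, write $\phi(V)$ or
$\phi(z_1, \ldots, z_s)$ for the result of replacing $p_i$ by the
$i$th elementary symmetric function of $z_1^2, \ldots, z_s^2$. Let $m$
be odd. Let $f \colon \R^m \to \R$ have $0$ as a regular value, and
suppose $N = \{f \leq 0\}$ is non-empty, compact and connected. Set
$$M(V, N) = \{ (v, x) \in V \times \R^m \mid |v|^2 + f(x) = 0\}.$$
This is a closed, connected, orientable $T$-manifold of even dimension
$2n = 2s + m - 1$. It bounds the manifold
$P = \{|v|^2 + f(x) \leq 0\}$, which is $D^{2s} \times N$ with its
corners rounded. If $N$ is a ball, then $M(V,N)$ is a sphere. If $N$
is a boundary connected sum of $g$ copies of $S^j \times D^{m-j}$,
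with $1 \leq j < m$, then
\begin{equation}\label{eq:hyp}
M(V,N) \cong g(S^j \times S^{2n-j}).
\end{equation}

\begin{theorem}\label{thm:hyp}
Let $M = M(V,N)$, with either orientation. For every polynomial $\phi$
in the Pontryagin classes we have
$$\kappa^T_\phi(M) = 0 \qquad \text{and} \qquad
\kappa^T_{e\phi}(M) = 2\chi(N)\, \phi(V).$$
\end{theorem}

\begin{proof}
The gradient of $|v|^2 + f(x)$ is an invariant, nowhere zero normal
field along $M$. So $TM \oplus \R \cong V \oplus \R^m$ equivariantly,
and $\phi(T_\pi) = \pi^* \phi(V)$ in the Borel construction. The
projection formula gives $\kappa^T_\phi(M) = \phi(V)\pi_!(1) = 0$ and
$\kappa^T_{e\phi}(M) = \phi(V) \chi(M)$. Finally, $P$ has odd
dimension and deformation retracts to $N$, so
$\chi(M) = 2\chi(P) = 2\chi(N)$.
\end{proof}

As a first application, we show that no assumption on connectivity
alone gives finite generation.

\begin{theorem}\label{thm:connected}
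For each $r \geq 2$, there is a closed $(2r-2)$-connected manifold $M$
such that $R^*(M)_\red$ is not finitely generated.
\end{theorem}

\begin{proof}
Let $T$ be a $2$-torus, with $H^*(BT) = \Q[a,b]$. Let $U$ be the
representation of dimension $r$ with weights $a, b, \ldots, b$. Write
$\Lambda^+$ and $\Lambda^-$ for the even and odd parts of its complex
exterior algebra, and put $V_\pm = U \oplus \Lambda^\pm$. Take
$m = 2r+1$. Let $N_+ \subset \R^m$ be a ball, and let
$N_- \subset \R^m$ be a boundary connected sum of two copies of
$S^{2r-1} \times D^2$. Then $\chi(N_\pm) = \pm 1$. The manifolds
$M_\pm = M(V_\pm, N_\pm)$ have the same dimension, and both are
$(2r-2)$-connected by (\ref{eq:hyp}).

Let $f_\pm$ be the function defining $N_\pm$, and let $S(U)$ be the
unit sphere of $U$. The open subset of $M_\pm$ on which the
$U$-coordinate is non-zero contains no fixed points. It is
equivariantly diffeomorphic to
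$$S(U) \times \{(v,x) \in \Lambda^\pm \times \R^m \mid
|v|^2 + f_\pm(x) < 0\},$$
so it contains an invariant tube
$S(U) \times D(\Lambda^\pm \oplus \R^m)$. Clifford multiplication
$(u, v) \mapsto (u, u \wedge v - \iota_u v)$ is an equivariant
fibrewise isometry $S(U) \times \Lambda^+ \to S(U) \times \Lambda^-$,
and so identifies the two tubes. Remove their interiors and glue along
the boundaries to obtain a closed $T$-manifold $M$.

The tubes have cores of codimension $2^r + m$ and boundary
$S^{2r-1} \times S^{2^r + m - 1}$. Thus the two complements and their
common boundary are $(2r-2)$-connected. By the van Kampen and
Mayer--Vietoris theorems, so is $M$. By (\ref{eq:add}) and
\thmref{thm:hyp},
$$\kappa^T_\phi(M) = 0 \qquad \text{and} \qquad
\kappa^T_{e\phi}(M) = 2\phi(V_+) - 2\phi(V_-).$$
The weights of $\Lambda^+$ and $\Lambda^-$ agree modulo $a$, so these
classes lie in $J = (a)$. Now let $\phi$ be the Newton polynomial with
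$\phi(z_1, \ldots, z_s) = \sum_i z_i^{2l}$. Then
$$\begin{aligned}
\phi(V_+) - \phi(V_-) &= \sum_{i=0}^{r-1} (-1)^i \binom{r-1}{i}
\big( (ib)^{2l} - (a + ib)^{2l} \big) \\
&\equiv -2l\, a b^{2l-1} \sum_{i=0}^{r-1} (-1)^i \binom{r-1}{i} i^{2l-1}
\pmod{a^2}.
\end{aligned}$$
For large $l$ the last sum is non-zero, since the term with $i = r-1$
dominates. The result follows from \thmref{thm:criterion}.
\end{proof}

\section{Circle Actions, Surgery on Free Orbits and Even Dimensions}
\label{sec:even}
In this section, we put infinitely many circle actions on a single
manifold. We begin with the fact that controls its diffeomorphism
type.

By a \emph{tube} in an oriented $d$-manifold $L$ we mean an embedding
$S^1 \times D^{d-1} \to L$. A tube is \emph{standard} if it is
isotopic to the composite of
\begin{equation}\label{eq:standard}
S^1 \times D^{d-1} \to \C \times \R^{d-2}, \qquad
(z, s, u) \mapsto ((2+s)z, u)
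\end{equation}
with an embedding $\C \times \R^{d-2} \to L$. Here
$(s,u) \in D^{d-1} \subset \R \times \R^{d-2}$. The derivative of an
orientation-preserving tube along $S^1 \times \{0\}$ is a loop in the
oriented frame bundle $\Fr(L)$, which we call its \emph{loop of
frames}. When the circle acts on $L$, each free orbit is the core of
an equivariant tube, where the circle acts on $S^1 \times D^{d-1}$
through the first factor.

For integers $a, b$, let $S^d_{a,b}$ be the unit sphere of
$\C^2 \oplus \R^{d-3}$ with the circle action
$\lambda \cdot (v_1, v_2, x) = (\lambda^a v_1, \lambda^b v_2, x)$. Set
$$\Omega = \{(a,b) \in \Z^2 \mid \gcd(a,b) = 1 \text{ and } a + b
\text{ is odd}\}.$$
For $(a,b) \in \Omega$, the sphere $S^d_{a,b}$ has free orbits.

\begin{theorem}\label{thm:standard}
Let $d \geq 4$. An orientation-preserving tube in a closed
$d$-manifold $L$ is standard in each of the following cases:
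\begin{itemize}
\item[(1)] $L = S^d_{a,b}$ with $(a,b) \in \Omega$, and the tube is
equivariant;
\item[(2)] $L$ is simply connected and not spin.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose two orientation-preserving tubes have freely homotopic loops
of frames. By the Smale--Hirsch theorem \cite{Hir}, their cores are
regularly homotopic as normally framed immersions. Since $d \geq 4$, a
generic one-parameter family of immersed circles has no double points.
So the framed cores are isotopic, and by uniqueness of tubular
neighbourhoods so are the tubes.

In case (2), the boundary map $\pi_2(L) \to \pi_1(SO(d))$ is
evaluation of $w_2$, and hence is onto. Then $\Fr(L)$ is simply
connected and the result follows.

In case (1), we have $\Fr(L) \simeq SO(d+1)$. The loop of frames of an
equivariant tube is the orbit of one frame. Its class in
$\pi_1(SO(d+1)) = \Z/2$ is therefore that of the homomorphism defining
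the action, namely $a + b$ modulo $2$. This class is the same for all
$(a,b) \in \Omega$. For $(a,b) = (1,0)$, applying (\ref{eq:standard})
in an invariant chart about a fixed point gives an equivariant tube
that is standard.
\end{proof}

Now fix $n \geq 2$, put $d = 2n$, and let $j$ be odd with
$1 \leq j \leq 2n-3$. For $g \geq 1$ and $k \geq 0$, set
$$M_{g,k} = g(S^j \times S^{2n-j}) \cs k(S^2 \times S^{2n-2}).$$

\begin{theorem}\label{thm:rho}
Let $t, x_1, y_1, \ldots, x_k, y_k$ be variables of degree $2$. There
is a homomorphism of graded algebras
$\rho \colon R^*(M_{g,k}) \to \Q[t, x_1, y_1, \ldots, x_k, y_k]$ with
\begin{equation}\label{eq:rho}
\rho(\kappa_\phi) = 0 \qquad \text{and} \qquad
\rho(\kappa_{e\phi}) = (2-2g)\,\phi(t) + 2\sum_{i=1}^k \phi(x_i, y_i)
\end{equation}
for every polynomial $\phi$ in the Pontryagin classes.
\end{theorem}

\begin{proof}
Let $T$ be the circle, with $H^*(BT) = \Q[t]$. By (\ref{eq:hyp}), we
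may write $M_{g,0} = M(\C, N)$, where $\C$ has weight $t$ and
$N \subset \R^{2n-1}$ has $\chi(N) = 1-g$. The fixed set is
$\partial N$, and near each of its points the action is the linear one
on $\C \times \R^{d-2}$. Apply (\ref{eq:standard}) in $k$ disjoint
invariant charts of this kind. This gives $k$ disjoint equivariant
standard tubes in $M_{g,0}$, which we take to reverse orientation.

Let $w = ((a_1, b_1), \ldots, (a_k, b_k)) \in \Omega^k$. For each $i$,
choose an orientation-preserving equivariant tube in $S^d_{a_i,b_i}$.
Remove the interiors of all $2k$ tubes. Then glue the boundary of the
$i$th tube in $M_{g,0}$ to the boundary of the tube in
$S^d_{a_i,b_i}$ by the identity of $S^1 \times S^{d-2}$. The result is
a closed oriented $T$-manifold $M(w)$.

We claim that $M(w) \cong M_{g,k}$ as an oriented manifold. By isotopy
extension, its oriented diffeomorphism type is unchanged when the tubes
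in the spheres are moved by non-equivariant isotopies. By
\thmref{thm:standard}, we may thus assume that every tube is given by
(\ref{eq:standard}) in a chart. Gluing manifolds $X$ and $L$ along two
such tubes produces $X \cs L \cs Y$, where $Y$ is the double of the
complement of a standard tube in $S^d$. That complement is
$D^2 \times S^{d-2}$, so $Y \cong S^2 \times S^{d-2}$. This proves the
claim.

Each $w$ therefore gives a homomorphism
$\rho_w \colon R^*(M_{g,k}) \to \Q[t]$. The sphere $S^d_{a,b}$ has the
form $M(V, N')$, with $N'$ a ball and $V$ of weights $at, bt$. By
(\ref{eq:add}) and \thmref{thm:hyp},
$$\rho_w(\kappa_\phi) = 0 \qquad \text{and} \qquad
\rho_w(\kappa_{e\phi}) = (2-2g)\,\phi(t) + 2\sum_{i=1}^k \phi(a_it, b_it).$$

It remains to check that (\ref{eq:rho}) respects the relations in
$R^*(M_{g,k})$. Take a polynomial in the classes $\kappa_\phi$ and
$\kappa_{e\phi}$ that vanishes in this ring. Substituting
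(\ref{eq:rho}) into it gives a polynomial
$F(t, x_1, y_1, \ldots, x_k, y_k)$. Because $\rho_w$ is a
homomorphism,
$$F(t, a_1t, b_1t, \ldots, a_kt, b_kt) = 0 \qquad
\text{for all } w \in \Omega^k.$$
The set $\Omega$ contains all pairs $(2^i, b)$ with $i \geq 1$ and $b$
odd. So for each non-zero rational value of $t$, the polynomial $F$
vanishes on a product of $2k$ infinite subsets of $\Q$. Hence $F = 0$.
\end{proof}

The variables in \thmref{thm:rho} can now be specialized freely, even
to values that none of the actions above attains. We use this to cancel
the negative term in (\ref{eq:rho}).

\begin{theorem}\label{thm:even}
If $g \geq 2$ and $k \geq g-1$, then $R^*(M_{g,k})_\red$ is not
finitely generated.
\end{theorem}

\begin{proof}
Compose $\rho$ with the map to $\Q[t,y]$ that fixes $t$, sends
$(x_i, y_i)$ to $(t, y)$ for $i \leq g-1$, and sends $(x_i, y_i)$ to
$(0,0)$ for $i \geq g$. The composite kills each $\kappa_\phi$. For
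$\phi$ of positive degree, it sends $\kappa_{e\phi}$ to
$$2(g-1)\big(\phi(t,y) - \phi(t, 0)\big),$$
which lies in the ideal $J = (y^2)$. For $\phi = p_1^l$ with
$l \geq 1$, this element is
$$2(g-1)\big((t^2 + y^2)^l - t^{2l}\big) \equiv
2(g-1)\, l\, t^{2l-2}y^2 \pmod{y^4},$$
and so is not in $J^2$. Now apply \thmref{thm:criterion}.
\end{proof}

\begin{example}\label{ex:four}
Take $g = 2$ and $k = 1$, with $(n,j) = (2,1)$ or $(3,3)$. We obtain
the two manifolds in (\ref{eq:examples}). The proof shows that
$\kappa_{ep_1^l}$ is indecomposable for every $l \geq 1$, so their
tautological rings need a generator in every positive degree divisible
by $4$. These two manifolds have Euler characteristic zero. However,
$\chi(M_{2,k}) = 2k-2$, so every positive even value occurs as well.
\end{example}

In dimension $4$, the same argument gives examples of every signature.

\begin{corollary}
Let $L$ be a closed, simply connected $4$-manifold that is not spin,
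and let $g \geq 2$. For all sufficiently large $k$, the ring
$$R^*\big(L \cs g(S^1 \times S^3) \cs k(S^2 \times S^2)\big)_\red$$
is not finitely generated.
\end{corollary}

\begin{proof}
The intersection form of $L \cs (S^2 \times S^2)$ is odd and
indefinite, hence diagonalizable over $\Z$. Closed simply connected
$4$-manifolds with isomorphic forms become diffeomorphic after adding
enough copies of $S^2 \times S^2$ \cite{Wall}. So we may assume that
$L$ is a non-empty connected sum of copies of $\C P^2$ and
$\overline{\C P^2}$. Then $L$ has an effective action of a $2$-torus
\cite{O-R}, and the circle subgroup given by each $(a,b) \in \Omega$
has a free orbit.

Let $k \geq g$, and repeat the proof of \thmref{thm:rho} with this
circle action on $L$ in place of $S^4_{a_k, b_k}$. By
\thmref{thm:standard}(2), every $M(w)$ is diffeomorphic to
$L \cs M_{g,k}$, preserving orientation. In (\ref{eq:rho}), the
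contribution of the $k$th sphere to $\rho(\kappa_c)$ is replaced by
the value in $\Q[x_k,y_k]$ of $\kappa_c$ for the $2$-torus action on
$L$. In positive degrees, this vanishes when $x_k = y_k = 0$. The
proof of \thmref{thm:even} now applies unchanged.
\end{proof}

\section{Odd Dimensions and the Classification}
\label{sec:odd}
When $d$ is odd, the classes $\kappa_c$ have odd degree and so vanish
over $BT$. We therefore enlarge the base by a circle. In this section,
$T$ is the circle group and $H^*(BT) = \Q[t]$.

\begin{theorem}\label{thm:mapping torus}
Let $d$ be odd and let $W$ be a closed oriented $T$-manifold of
dimension $d+1$. Let $q \colon W \to S^1$ be a $T$-invariant
submersion with connected fibre $M$. Suppose that
$\kappa^T_c(W) \neq 0$ for homogeneous polynomials $c$ in
$p_1, \ldots, p_{(d-1)/2}$ of arbitrarily large degree. Then $R^*(M)$
is not finitely generated.
\end{theorem}

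\begin{proof}
The map $ET \times_T W \to BT \times S^1$ is a smooth oriented bundle
with fibre $M$. It gives a homomorphism
$\rho \colon R^*(M) \to \Q[t] \otimes \Lambda(\sigma)$, where $\sigma$
generates $H^1(S^1)$. Each $\rho(\kappa_c)$ has odd degree, so lies in
$J = (\sigma)$, and $J^2 = 0$. The bundle $TW$ is equivariantly the
sum of the vertical tangent bundle of $q$ and a trivial line. Hence
integrating $\rho(\kappa_c)$ over $S^1$ gives $\pm\kappa^T_c(W)$, and
\thmref{thm:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:odd}
For each odd $d \geq 5$, there is a closed, simply connected
$d$-manifold whose tautological ring is not finitely generated. For
$d = 4m+3$, one may take $\C P^{2m} \times S^3$.
\end{theorem}

\begin{proof}
Write $d = 4m + j$ with $m \geq 1$ and $j \in \{1,3\}$. Put
$i = (j+1)/2$ and $X = S^1 \times S^j$. We choose a complex vector
bundle $\xi$ of rank $2m$ over $X$ with
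$\langle c_i(\xi), [X] \rangle \neq 0$, as follows. If $j = 1$, let
$\xi = \C \oplus \eta \oplus \C^{2m-2}$, with $\eta$ a line bundle of
degree $2$. If $j = 3$, pull back a bundle over $S^4$ with
$c_2 \neq 0$ along a map of degree one. In both cases the other Chern
classes vanish for degree reasons.

Let $W = P(\xi \oplus \C)$, with the action
$\lambda \cdot [v : z] = [\lambda v : z]$. Let $q \colon W \to S^1$ be
the projection to the first factor of $X$. Its fibre is
$\C P^{2m} \times S^j$, because complex vector bundles over $S^1$ and
$S^3$ are trivial. Let $\tau$ be the vertical tangent bundle of
$W \to X$. Since $X$ is parallelizable, we have
$p_{2m}(TW) = e(\tau)^2$ in equivariant cohomology.

We compute $\kappa^T_c(W)$ for $c = p_{2m}^l$ by (\ref{eq:loc}). The
fixed set has two components, $P(\xi)$ and the section
$P(\C) \cong X$. On $P(\xi)$, the class $e(\tau)$ is divisible by the
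Euler class of the vertical tangent bundle of $P(\xi) \to X$. The
action on that bundle is trivial, so its Euler class is an ordinary
cohomology class of positive degree, and hence is nilpotent. Thus
$P(\xi)$ contributes zero for large $l$. On $P(\C)$, the bundle $\tau$
is the normal bundle. It is $\xi$ with the scalar action, and has
equivariant Euler class $t^{2m} + c_i(\xi)t^{2m-i}$. For large $l$, we
obtain
\begin{equation}\label{eq:odd}
\begin{aligned}
\kappa^T_c(W) &= \int_X \big(t^{2m} + c_i(\xi)t^{2m-i}\big)^{2l-1} \\
&= (2l-1)\, \langle c_i(\xi), [X] \rangle\, t^{2m(2l-1)-i} \neq 0.
\end{aligned}
\end{equation}
By \thmref{thm:mapping torus}, this completes the case $j = 3$.

Now let $j = 1$. Write $X = S^1_b \times S^1_f$, where $S^1_b$ is the
base of $q$. We must kill the class of $S^1_f$ in the fundamental
group of the fibre. The complement of $P(\xi)$ in $W$ is the total
space of $\xi = \C \oplus \xi'$, where
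$\xi' = \eta \oplus \C^{2m-2}$. On the open set where the first
coordinate is non-zero, the map
$$(v_0, v') \mapsto (v_0/|v_0|,\ \log|v_0|,\ v'/v_0)$$
is a diffeomorphism over $X$ onto $T \times (\R \oplus \xi')$. It is
equivariant when $T$ acts on the first factor alone. The real bundle
$\R \oplus \xi'$ over the surface $X$ is orientable and has rank
$4m-1 \geq 3$. Its class $w_2$ vanishes because $\eta$ has even
degree, so it is trivial. We thus have an equivariant embedding
$$T \times S^1_b \times S^1_f \times D^{4m-1} \to W$$
over $X$. Remove its interior and glue in
$T \times S^1_b \times D^2 \times S^{4m-2}$, with
$\partial D^2 = S^1_f$. The result is a closed oriented $T$-manifold
$W'$ with an invariant submersion to $S^1_b$. The action is free on
the piece removed and on the piece inserted. So
$\kappa^T_c(W') = \kappa^T_c(W)$ by (\ref{eq:loc}). By (\ref{eq:odd})
and \thmref{thm:mapping torus}, the tautological ring of the fibre
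$$M = \big( (\C P^{2m} \times S^1_f) \setminus
\mathrm{int}(T \times S^1_f \times D^{4m-1}) \big) \cup
(T \times D^2 \times S^{4m-2})$$
is not finitely generated.

Finally, we check that $M$ is simply connected. The torus removed has
codimension $4m - 1 \geq 3$. So the fundamental group of the first
piece is $\Z$, generated by $S^1_f$, and the orbit $T$ is
null-homotopic there. The fundamental group of the second piece is
generated by $T$, and $S^1_f$ is null-homotopic there. Both loops lie
in the common boundary, which is connected. By van Kampen's theorem,
$\pi_1(M)$ is trivial.
\end{proof}

Combining these constructions with the known positive results, we
obtain the classification.

\begin{theorem}\label{thm:main}
Let $d \geq 1$, and let $M$ range over the closed, connected, oriented
smooth manifolds of dimension $d$.
\begin{itemize}
\item[(1)] $R^*(M)$ is finitely generated for all $M$ if and only if
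$d \leq 3$.
\item[(2)] $R^*(M)$ is finitely generated for all simply connected $M$
if and only if $d \leq 4$.
\item[(3)] $R^*(M)_\red$ is finitely generated for all $M$ if and only
if $d$ is odd or $d = 2$.
\item[(4)] $R^*(M)_\red$ is finitely generated for all simply
connected $M$ if and only if $d$ is odd or $d \leq 4$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with the positive statements. If $d$ is odd, the generators
of $R^*(M)$ have odd degree, so $R^*(M)_\red = \Q$. If $d = 1$, then
$R^*(M) = \Q$ because $H^*(BSO(1)) = \Q$.

Every closed oriented surface except the torus satisfies (H1) or (H2),
so \cite{RW} applies. For the torus, we have
$\Diff^+(T^2) \simeq T^2 \rtimes SL_2(\Z)$ \cite{E-E}. The group
$SL_2(\Z)$ has rational cohomological dimension $1$, and it has no
non-zero invariants of positive degree in $H^*(BT^2)$. So
$H^*(B\Diff^+(T^2))$ vanishes in positive even degrees, and
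$R^*(T^2) = \Q$.

Ebert \cite{Eb2} proved that $\kappa_c = 0$ when $d$ is odd and $c$ is
a component of the Hirzebruch $L$-class. In $H^*(BSO(3)) = \Q[p_1]$,
the component of degree $4l$ is a non-zero multiple of $p_1^l$. Hence
$R^*(M) = \Q$ when $d = 3$. Lastly, a simply connected $4$-manifold
satisfies (H1).

For the negative statements, \thmref{thm:even} with $j = 1$ gives a
manifold in each even dimension $d \geq 4$ for which $R^*(M)_\red$,
and hence $R^*(M)$, is not finitely generated. With $j = 3$, it gives
a simply connected one in each even dimension $d \geq 6$.
\thmref{thm:odd} covers the odd dimensions $d \geq 5$.
\end{proof}

\begin{remark}
For $4$-manifolds, one may ask the same question with the first Betti
number fixed. Finite generation holds when $b_1 = 0$, by (H1). It can
fail for each value $b_1 \geq 2$, by \thmref{thm:even}. Our methods do
not decide the case $b_1 = 1$.
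\end{remark}

\end{document}
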